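\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}

\title{QF-1 algebras have no ideal-theoretic characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, over any finite field, the algebras whose faithful modules all have the double centralizer property cannot be characterized by finitely many axioms about elements and one-sided ideals. In this precise sense, Thrall's problem has a negative answer.
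\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $R$ be a finite-dimensional algebra over a field $\Bbbk$. A finite-dimensional $R$-module $M$ has the \emph{double centralizer property}, or is \emph{balanced}, if every linear operator on $M$ that commutes with $\End_R(M)$ is the action of an element of $R$. By a theorem of Nesbitt and Thrall \cite{NT}, all faithful modules over a quasi-Frobenius algebra are balanced. In 1948 Thrall \cite{Th} introduced three generalizations of quasi-Frobenius algebras, named QF-1, QF-2 and QF-3. An algebra is \emph{QF-1} if all of its faithful modules are balanced.

Nakayama \cite{Na} had characterized quasi-Frobenius and Frobenius algebras by the annihilators and dimensions of their one-sided ideals. The QF-2 and QF-3 properties can be read off from ideals as well. Thrall asked for an internal characterization of QF-1 algebras (see also \cite{Ri}), and this question is known as Thrall's problem.

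Answers have been found for special classes. A commutative algebra is QF-1 exactly when it is quasi-Frobenius, by work of Floyd \cite{Fl}, Camillo \cite{Ca} and Dickson--Fuller \cite{DF}. Serial algebras were treated by Fuller \cite{Fu}, and algebras of local-colocal type by Makino \cite{Ma}. Ringel \cite{Ri} found necessary conditions on the two socles, and proved that they suffice when the radical has square zero. More recently, Cruz and Marczinzik \cite{CM} classified the QF-1 algebras of global dimension at most two and gave a finite test for higher Auslander algebras; see \cite{HSZ} for higher Auslander Nakayama algebras. For general algebras there is a criterion of Morita \cite{Mo}, but it involves all indecomposable modules and so is not internal.

The purpose of this paper is to show that no ideal-theoretic characterization exists in general. Since the problem is informal, a negative answer requires a definition. We allow any statement that quantifies over elements, left ideals and right ideals, and even over left and right submodules of $R^m$ for fixed $m$. We also allow arbitrary numerical constraints on the dimensions and lengths of the submodules in the outermost block of quantifiers. The characterizations of quasi-Frobenius, Frobenius, QF-2 and QF-3 algebras are all of this kind.

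\subsection{Summary of contents}
Section \ref{sec-conditions} defines \emph{ideal-theoretic conditions}. In Section \ref{sec-double} we recall Morita's criterion and give a way to verify it by splitting modules. Section \ref{sec-Kronecker} supplies the required splittings for certain extensions of the Kronecker algebra $H$.

In Section \ref{sec-glued} we glue two algebras along $H$. This yields an algebra $R(f,g)$ for every pair of monic, squarefree, nonconstant polynomials $f,g\in\Bbbk[t]$, and $R(f,g)$ is QF-1 if and only if $f$ and $g$ are coprime. A variant of the construction gives the following result over every field.

\begin{thm*}[\ref{thm-generators}]
For every $n\ge 2$ there is an algebra with sixteen simple modules which is not QF-1, although each of its faithful modules with fewer than $n$ generators is balanced.
\end{thm*}

In Section \ref{sec-formulas} we show that a statement about the ideals of a glued algebra can be evaluated on the two halves separately, with only a small amount of information passing between them. Section \ref{sec-main} shows that this information cannot decide whether $f$ and $g$ are coprime.

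\begin{thm*}[\ref{mainthm}]
Let $\Bbbk$ be a finite field and let $\Sigma_1,\dots,\Sigma_r$ be ideal-theoretic conditions. There are two $\Bbbk$-algebras which satisfy exactly the same conditions $\Sigma_i$, such that one is QF-1 and the other is not. They can be chosen to have equal dimension, finite global dimension, and dominant dimension at least two.
\end{thm*}

\subsection{Further comments}
The theorem rules out an ideal-theoretic characterization over any one finite field, and therefore one that is valid over all fields. It does not rule out a criterion that works only over a particular infinite field, or one that compares dimensions under alternating quantifiers. Homological criteria that use dual modules or tensor products are not excluded either.

The closest precedent for a result of this type is in matroid theory. There Mayhew, Newman and Whittle \cite{MNW} used amalgams to prove that representability cannot be expressed by a monadic second-order sentence. Our Proposition \ref{prop-composition} is an instance of the composition method of Feferman and Vaught \cite{FV}. The final counting argument comes from communication complexity: it is the rectangle argument of Impagliazzo and Williams \cite{IW}, applied to the block equality problem of Lam and Ruzzo \cite{LR}. The two halves of our algebras are replicated algebras \cite{AI}, which are finite pieces of the repetitive algebras of Hughes and Waschb\"usch \cite{HW}. The new ingredient is the way they are glued. It makes the QF-1 property depend on a comparison of two large modules that no one-sided ideal can relate to each other.

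\section{Ideal-theoretic conditions}\label{sec-conditions}
In this section we specify what counts as an internal characterization.

All algebras and modules are finite-dimensional over $\Bbbk$, and modules are left modules unless stated otherwise. We write $D=\Hom_\Bbbk(-,\Bbbk)$, and $\len$ for composition length. The category of direct summands of finite direct sums of copies of $M$ is denoted $\add M$.

\subsection{Definitions}
We use \emph{element variables}, which range over an algebra $R$. For each $m\geq1$ we also use two kinds of \emph{submodule variables of rank $m$}. These range over the left and over the right submodules of $R^m$, respectively.

\begin{defn}
An \emph{atomic formula} is an expression $p=0$ or $(p_1,\dots,p_m)\in U$. Here $p,p_1,\dots,p_m$ are noncommutative polynomials over $\Bbbk$ in the element variables, and $U$ is a submodule variable of rank $m$. A \emph{formula} is built from atomic formulas by finitely many Boolean operations and quantifiers, over variables of any kind. A \emph{sentence} is a formula without free variables.
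\end{defn}

For a tuple of submodules $\mathbf U=(U_1,\dots,U_l)$, put
\[
\nu(\mathbf U):=(\dim U_1,\len U_1,\dots,\dim U_l,\len U_l)\in\N^{2l}.
\]

\begin{defn}\label{def-condition}
A \emph{basic condition} consists of a formula $\varphi(U_1,\dots,U_l)$, whose free variables are submodule variables, and an arbitrary subset $\Pi\subset\N^{2l}$. An algebra satisfies it if there is a tuple $\mathbf U$ such that $\varphi(\mathbf U)$ holds and $\nu(\mathbf U)\in\Pi$. An \emph{ideal-theoretic condition} is a Boolean combination of finitely many basic conditions.
\end{defn}

Every sentence is a basic condition, with $l=0$. The negation of a basic condition requires all tuples with a given property to obey a given numerical law.

\subsection{Examples}
Inclusions, sums, intersections, products and annihilators of ideals can be expressed by formulas. So can the radical, the two socles, and primitivity of an idempotent. A homomorphism between two subquotients of $R^m$ is recorded by the preimage of its graph in $R^{2m}$. Formulas can therefore say that such subquotients are isomorphic, indecomposable or, by Baer's criterion, injective.

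\begin{example}
The following classes are defined by ideal-theoretic conditions.
\begin{enumerate}
\item[(1)] Quasi-Frobenius algebras: every one-sided ideal equals its double annihilator \cite{Na}.
\item[(2)] Frobenius algebras: in addition, the dimensions of each one-sided ideal and of its annihilator add up to $\dim R$ \cite{Na}.
\item[(3)] QF-2 algebras: $Re$ and $eR$ have simple socles for every primitive idempotent $e$.
\item[(4)] QF-3 algebras: $Re$ is faithful and injective for some idempotent $e$.
\end{enumerate}
\end{example}

\section{Balanced modules}\label{sec-double}
In this section we reduce the QF-1 property of certain triangular algebras to the existence of direct sum decompositions.

\subsection{Morita's criterion}
A module is \emph{generated} by $Q$ if it is a quotient of a module in $\add Q$. It is \emph{cogenerated} by $Q$ if it embeds in such a module. The next result is due to Morita \cite{Mo}. We include a proof of the form that we need.

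\begin{prop}\label{prop-Morita}
Let $Q$ be a projective-injective $R$-module, and suppose that there is an exact sequence
\begin{equation}\label{eqn-copresentation}
0\longrightarrow R\longrightarrow Q^0\longrightarrow Q^1,\qquad Q^0,Q^1\in\add Q.
\end{equation}
\begin{enumerate}
\item[(i)] A faithful module is balanced if each of its indecomposable summands is generated or cogenerated by $Q$.
\item[(ii)] If an indecomposable module $L$ is neither generated nor cogenerated by $Q$, then $Q\oplus L$ is faithful and not balanced.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $M$ be such a module, and let $b$ be an operator commuting with $\End_R(M)$. Acting diagonally, $b$ commutes with all homomorphisms $M^r\to M^s$. Hence $b$ acts on every module in $\add M$, compatibly with all homomorphisms.

Since $M$ is faithful, the projective module $Q$ embeds in some $M^r$. As $Q$ is injective, it lies in $\add M$. Thus $b$ preserves the kernel $R$ in \eqref{eqn-copresentation}. Put $c=b(1)\in R$. Given $x\in Q$, the map $R\to Q$, $1\mapsto x$, extends to a map $h\colon Q^0\to Q$. Then $b(x)=h(b(1))=cx$. So $b-c$ vanishes on $\add Q$, and therefore on every summand of $M$ that is generated or cogenerated by $Q$. It follows that $b=c$ on $M$.

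(ii) Let $L'\ne L$ be the sum of the images of all maps $Q\to L$. Let $L''\neq0$ be the intersection of the kernels of all maps $L\to Q$. Both are stable under $\Gamma=\End_R(L)$. The algebra $\Gamma$ is local and so has only one simple module. Hence there is a nonzero $\Gamma$-linear map $L/L'\to L''$, which we view as an operator $\gamma$ on $L$. The nonzero operator $0\oplus\gamma$ commutes with $\End_R(Q\oplus L)$. It does not come from $R$, because $Q$ is faithful by \eqref{eqn-copresentation}.
\end{proof}

The existence of a sequence \eqref{eqn-copresentation} is what it means for $R$ to have dominant dimension at least two.

\subsection{Cuts}
We use a short name for split torsion pairs that separate the injectives from the projectives.

\begin{defn}
A \emph{cut} of an algebra $C$ is a pair $(\mc T,\mc F)$ of classes of $C$-modules, closed under isomorphisms, finite direct sums and summands, such that
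\begin{enumerate}
\item[(1)] $\Hom_C(\mc T,\mc F)=0$;
\item[(2)] every module has the form $T\oplus F$ with $T\in\mc T$ and $F\in\mc F$;
\item[(3)] $DC\in\mc T$ and $C\in\mc F$.
\end{enumerate}
\end{defn}

If $(\mc T,\mc F)$ is a cut of $C$, then $(D\mc F,D\mc T)$ is a cut of $C^{\mathrm{op}}$. Moreover,
\begin{equation}\label{eqn-ext}
\Ext^1_C(\mc F,\mc T)=0.
\end{equation}
Indeed, if $0\to T\to T'\oplus F'\to F\to0$ is exact with $T,T'\in\mc T$ and $F,F'\in\mc F$, then (1) gives both $T\subset T'$ and $T'\subset T$.

Now consider an algebra of the form
\begin{equation}\label{eqn-three-step}
\Lambda=\begin{pmatrix}A&0&0\\ B&C&0\\ 0&B'&A'\end{pmatrix},
\end{equation}
where $B$ is a $(C,A)$-bimodule, $B'$ is an $(A',C)$-bimodule, and $B'B=0$. A $\Lambda$-module is a triple $L=(L_+,L_0,L_-)$ of modules over $A$, $C$ and $A'$, together with $C$-linear maps
\[
B\otimes_AL_+\xrightarrow{\ \alpha\ }L_0\xrightarrow{\ \beta\ }\Hom_{A'}(B',L_-),\qquad \beta\alpha=0.
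\]
As $C$-modules, $\im\alpha$ is generated by $B$, and $\im\beta\subset\Hom_\Bbbk(B',L_-)$ is cogenerated by $DB'$.

\begin{lem}\label{lem-splitting}
Suppose that $C$ has a cut with $B\in\mc T$ and $DB'\in\mc F$. Then every indecomposable $\Lambda$-module $L$ has $L_+=0$ or $L_-=0$.
\end{lem}

\begin{proof}
Write $L_0=T\oplus F$. Then $\im\alpha\subset T$ and $\beta(T)=0$, so $L=(L_+,T,0)\oplus(0,F,L_-)$.
\end{proof}

\subsection{Replicated algebras}
For any algebra $C$, put
\[
\widetilde C:=\begin{pmatrix}C&0&0\\ DC&C&0\\ 0&DC&C\end{pmatrix},
\]
with diagonal idempotents $\varepsilon_1,\varepsilon_2,\varepsilon_3$. The pairing between $C$ and $DC$ gives isomorphisms $\widetilde C\varepsilon_i\cong D(\varepsilon_{i+1}\widetilde C)$ for $i=1,2$. We obtain a projective-injective module
\begin{equation}\label{eqn-Q}
Q_C:=\widetilde C(\varepsilon_1+\varepsilon_2)\cong D\big((\varepsilon_2+\varepsilon_3)\widetilde C\big).
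\end{equation}

\begin{prop}\label{prop-replicated}
The algebra $\widetilde C$ has a sequence \eqref{eqn-copresentation} with $Q=Q_C$. If $C$ has a cut, then every indecomposable $\widetilde C$-module is generated or cogenerated by $Q_C$.
\end{prop}

\begin{proof}
By \eqref{eqn-Q}, a module killed by $\varepsilon_3$ is generated by $Q_C$, and a module killed by $\varepsilon_1$ is cogenerated by $Q_C$. The second claim thus follows from Lemma \ref{lem-splitting}.

For the first claim, note that $\widetilde C=Q_C\oplus\widetilde C\varepsilon_3$. The idempotent $\varepsilon_3$ acts as the identity on $\widetilde C\varepsilon_3$, so this module embeds in a sum of copies of $D(\varepsilon_3\widetilde C)\cong\widetilde C\varepsilon_2$. The cokernel is killed by $\varepsilon_1$, and is therefore cogenerated by $Q_C$.
\end{proof}

\section{The Kronecker algebra}\label{sec-Kronecker}
In this section we recall the modules over the Kronecker algebra and construct cuts of some of its extensions.

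\subsection{Representations}
Let $H$ be the path algebra of the quiver $a\rightrightarrows b$. It has dimension four, and we identify $H^{\mathrm{op}}$ with $H$ by exchanging the vertices. The \emph{slope} of a nonzero module $M=(M_a\rightrightarrows M_b)$ is $\mu(M):=\dim M_a/\dim M$. For $n\geq0$ and nonzero $f\in\Bbbk[t]$, put
\[
P_n:=\big(\Bbbk[x,y]_{n-1}\rightrightarrows\Bbbk[x,y]_n\big),\qquad I_n:=DP_n,\qquad X_f:=\big(\Bbbk[t]/(f)\rightrightarrows\Bbbk[t]/(f)\big).
\]
The arrows act by $x,y$ on $P_n$ and by $1,t$ on $X_f$. We have $H\cong P_0\oplus P_1$, $DH\cong I_0\oplus I_1$ and $DX_f\cong X_f$. Let $\mc W_\mu$ be the category of direct sums of indecomposable modules of slope $\mu$.

\begin{prop}\label{prop-Kronecker}
The following statements hold over any field.
\begin{enumerate}
\item[(i)] The indecomposable modules of slope different from $1/2$ are the $P_n$ and the $I_n$. Each of them has endomorphism algebra $\Bbbk$.
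\item[(ii)] If $M,N$ are indecomposable and $\mu(M)>\mu(N)$, then $\Hom_H(M,N)=0$.
\item[(iii)] Each $\mc W_\mu$ is closed under kernels and cokernels. The category $\mc W_{1/2}$ is equivalent to that of coherent sheaves of finite length on $\mathbb P^1_\Bbbk$, with $X_f$ corresponding to $\Bbbk[t]/(f)$.
\item[(iv)] Every nonzero map $P_m\to P_n$ is injective. There is a nonsplit exact sequence
\[
0\longrightarrow P_n\longrightarrow P_{n+1}^2\longrightarrow P_{n+2}\longrightarrow0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
This is Kronecker's classical theory of matrix pencils; see \cite{DR} for arbitrary fields.
\end{proof}

\begin{example}\label{eg-cuts}
The proposition gives two families of cuts of $H$.
\begin{enumerate}
\item[(1)] For $1/3\le\mu<2/3$, let $\mc T_\mu$ consist of the sums of indecomposables of slope $>\mu$, and $\mc F_\mu$ of the sums of indecomposables of slope $\le\mu$.
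\item[(2)] For a nonzero polynomial $f$, place in $\mc T$ the modules $I_n$ and the indecomposables of slope $1/2$ supported at a zero of $f$. Place all other indecomposables in $\mc F$.
\end{enumerate}
\end{example}

\subsection{Extensions and coextensions}
Call a module $X$ \emph{admissible} if it is $P_n$ or $I_n$ with $n\geq2$, or $X_f$ with $f$ monic, squarefree and nonconstant. Then $1/3<\mu(X)<2/3$, and $X$ is a semisimple object of $\mc W_{\mu(X)}$. The algebra $E_X:=\End_H(X)$ is a product of fields. For admissible $X$ and $Y$, set
\[
C_X:=\begin{pmatrix}E_X&0\\X&H\end{pmatrix},\qquad C^Y:=\begin{pmatrix}H&0\\DY&E_Y\end{pmatrix}.
\]

\begin{lem}\label{lem-cut}
The algebras $C_X$ and $C^Y$ have cuts.
\end{lem}

\begin{proof}
Since $(C^Y)^{\mathrm{op}}\cong C_{DY}$ and $DY$ is admissible, it suffices to treat $C_X$. Write $E=E_X$ and $\mu=\mu(X)$. A $C_X$-module consists of an $E$-module $V$, an $H$-module $M$ and an $E$-linear map $V\to\Hom_H(X,M)$. Let $\mc T$ consist of those with $M\in\mc T_\mu$. Let $\mc F$ consist of those for which $M\in\mc F_\mu$ and $V\to\Hom_H(X,M)$ is injective.

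A homomorphism from $\mc T$ to $\mc F$ vanishes on the $H$-component, and hence on the $E$-component by injectivity. The regular module is $(E,X)\oplus(0,H)$, which lies in $\mc F$. The $H$-component of $DC_X$ is $DH$, so $DC_X\in\mc T$.

It remains to decompose an arbitrary module $(V,M)$. Write $M=T\oplus F$ with $T\in\mc T_\mu$ and $F\in\mc F_\mu$. Let $V''$ be the kernel of $V\to\Hom_H(X,F)$, and choose an $E$-linear complement $V'$. The structure map on $V'$ has components
\[
\alpha_T\colon X\otimes_EV'\longrightarrow T,\qquad \alpha_F\colon X\otimes_EV'\longrightarrow F.
\]
Write $F=F_1\oplus F_2$, where $F_1\in\mc W_\mu$ and all indecomposable summands of $F_2$ have smaller slope. Then $\alpha_F$ has image in $F_1$. Its kernel $K$ is a subobject of the semisimple object $X\otimes_EV'$ of $\mc W_\mu$, so $K\in\add X$. Since $\Hom_H(X,X\otimes_EV')=V'$, we have
\[
\Hom_H(X,K)=\ker\big(V'\to\Hom_H(X,F)\big)=0.
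\]
Thus $\alpha_F$ is injective. Its cokernel is the sum of $F_2$ and an object of $\mc W_\mu$, and so lies in $\mc F_\mu$.

By \eqref{eqn-ext} there is a map $h\colon F\to T$ with $h\alpha_F=\alpha_T$. Let $F'\subset M$ be the graph of $h$. Then $(V,M)=(V'',T)\oplus(V',F')$, and the two summands lie in $\mc T$ and $\mc F$ respectively.
\end{proof}

\section{Some glued algebras}\label{sec-glued}
In this section we construct our examples and determine which of them are QF-1. We fix admissible modules $X$ and $Y$.

\subsection{Definitions}
Put $R^+=R^+_X:=\widetilde{C_X}$ and $R^-=R^-_Y:=\widetilde{C^Y}$.

In $R^+$, write $\varepsilon_3=e_X+e_0$, where $e_X$ and $e_0$ are the identities of $E_X$ and $H$ in the third diagonal block. Then $R^+e_0=H$. As a left $H$-module, $e_0R^+\cong DH\oplus X\oplus H$, where the first summand comes from the block $DC_X$.

In $R^-$, write $\varepsilon_1=e_0+e_Y$, where $e_0$ and $e_Y$ are the identities of $H$ and $E_Y$ in the first diagonal block. Then $e_0R^-=H$. As a right $H$-module, $R^-e_0\cong H\oplus DY\oplus DH$.

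With respect to $e_0$ and its complement, the two algebras therefore have the form
\begin{equation}\label{eqn-B}
R^+=\begin{pmatrix}A&0\\B&H\end{pmatrix},\quad R^-=\begin{pmatrix}H&0\\B'&A'\end{pmatrix},\qquad
{}_HB\cong X\oplus DH,\quad {}_H(DB')\cong Y\oplus H.
\end{equation}
In particular, both have $H$ as a quotient.

\begin{defn}
The \emph{glued algebra} is the fibre product
\[
R=R(X,Y):=R^+\times_HR^-=\begin{pmatrix}A&0&0\\B&H&0\\0&B'&A'\end{pmatrix}.
\]
We denote its diagonal idempotents by $e_+,e_0,e_-$, and abbreviate $R(f,g):=R(X_f,X_g)$.
\end{defn}

This algebra has the form \eqref{eqn-three-step}. The $R^+$-modules are the $R$-modules with $L_-=0$, and the $R^-$-modules are those with $L_+=0$. The two projections identify
\begin{equation}\label{eqn-rows}
Re_+=R^+e_+,\qquad R(e_0+e_-)=R^-,\qquad (e_++e_0)R=R^+,\qquad e_-R=e_-R^-.
\end{equation}
For a suitable ordering of primitive idempotents, $R$ is triangular with fields on the diagonal. Hence it has finite global dimension. If $f$ and $g$ have degree $d$, then $\dim C_{X_f}=\dim C^{X_g}=3d+4$, so that
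\begin{equation}\label{eqn-dimension}
\dim R^+=\dim R^-=15d+20,\qquad\dim R(f,g)=30d+36.
\end{equation}

\subsection{The QF-1 property}
Put $Q^+:=Q_{C_X}$ and $Q^-:=Q_{C^Y}$, and let $Q:=Q^+\oplus Q^-$, regarded as an $R$-module.

\begin{lem}\label{lem-Q}
The $R$-module $Q$ is projective-injective, and $R$ has a sequence \eqref{eqn-copresentation}. Every indecomposable module with $L_+=0$ or $L_-=0$ is generated or cogenerated by $Q$.
\end{lem}

\begin{proof}
By \eqref{eqn-Q} and \eqref{eqn-rows}, $Q^+$ is a summand of both $Re_+$ and $D((e_++e_0)R)$. Likewise $Q^-$ is a summand of both $R(e_0+e_-)$ and $D(e_-R)$. Thus $Q$ is projective-injective.

As a left module, $R=R^+e_+\oplus R^-$ is a summand of $R^+\oplus R^-$. By Proposition \ref{prop-replicated}, the first two terms of the minimal injective resolution of $R^+\oplus R^-$ lie in $\add Q$. The same is then true for $R$. The last claim follows from Proposition \ref{prop-replicated} and Lemma \ref{lem-cut}.
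\end{proof}

\begin{prop}\label{prop-QF1}
\begin{enumerate}
\item[(i)] If $H$ has a cut with $X\in\mc T$ and $Y\in\mc F$, then $R(X,Y)$ is QF-1.
\item[(ii)] If $\Ext^1_H(Y,X)\neq0$, then $R(X,Y)$ is not QF-1.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eqn-B} we have $B\in\mc T$ and $DB'\in\mc F$. Lemmas \ref{lem-splitting} and \ref{lem-Q} show that every indecomposable module is generated or cogenerated by $Q$. Now apply Proposition \ref{prop-Morita}(i).

(ii) Put $N_+:=Ae_X=E_X$ and $N_-:=D(e_YA')=DE_Y$. The idempotent $e_X$ acts as the identity on $N_+$, and $e_Y$ acts as the identity on $N_-$. We have
\[
B\otimes_AN_+=Be_X=X,\qquad\Hom_{A'}(B',N_-)=D(e_YB')=Y.
\]
A nonsplit exact sequence $0\to X\xrightarrow{\alpha}N_0\xrightarrow{\beta}Y\to0$ therefore defines an $R$-module $N=(N_+,N_0,N_-)$.

Suppose that $N=N'\oplus N''$ with $N'_-=0$ and $N''_+=0$. Then $\im\alpha\subset N'_0\subset\ker\beta$, so $\im\alpha=N'_0$ is a summand of $N_0$. This is impossible. Hence $N$ has an indecomposable summand $L$ with $L_+\ne0$ and $L_-\neq0$.

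Now $(L_+,0,0)$ is a quotient of $L$ on which $e_X$ acts as the identity. It receives no nonzero map from $Q^+$, by \eqref{eqn-Q}, and none from $Q^-$, since $e_XQ^-=0$. So $L$ is not generated by $Q$. Dually, $(0,0,L_-)$ is a submodule of $L$ on which $e_Y$ acts as the identity. It has no nonzero map to $Q^-$, by \eqref{eqn-Q}, and none to $Q^+$, since $e_YQ^+=0$. So $L$ is not cogenerated by $Q$, and Proposition \ref{prop-Morita}(ii) applies.
\end{proof}

\begin{cor}\label{cor-QF1}
\begin{enumerate}
\item[(i)] Let $f,g$ be monic, squarefree and nonconstant. Then $R(f,g)$ is QF-1 if and only if $f$ and $g$ are coprime.
\item[(ii)] Let $m,n\geq2$. Then $R(P_m,P_n)$ is QF-1 if $m>n$, and is not QF-1 if $n=m+2$.
\end{enumerate}
\end{cor}

\begin{proof}
The positive statements follow from Example \ref{eg-cuts}. If $f$ and $g$ have a common factor, then $\Bbbk[t]/(f)\oplus\Bbbk[t]/(g)$ is not cyclic, so the sequence $0\to X_f\to X_{fg}\to X_g\to0$ does not split. For the last statement use Proposition \ref{prop-Kronecker}(iv).
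\end{proof}

\subsection{Modules with few generators}
The algebra $R(P_m,P_n)$ has $9+9-2=16$ simple modules, all of dimension one.

\begin{thm}\label{thm-generators}
Let $\Bbbk$ be any field and let $n\geq2$. The algebra $R(P_n,P_{n+2})$ is not QF-1, but each of its faithful modules with fewer than $n$ generators is balanced.
\end{thm}

\begin{proof}
The first claim is part of Corollary \ref{cor-QF1}. Let $M$ be faithful and not balanced. By Proposition \ref{prop-Morita}(i) and Lemma \ref{lem-Q}, it has an indecomposable summand $L$ with $L_+\neq0$ and $L_-\neq0$.

Decompose $L_0=T\oplus F$ using the cut of Example \ref{eg-cuts}(1) with $\mu=\mu(P_{n-1})$. Since $B\cong P_n\oplus DH$ lies in $\mc T_\mu$, we have $\im\alpha\subset T$. If $\beta(T)$ were zero, then $L$ would split as in Lemma \ref{lem-splitting}. Thus $\beta(T)\ne0$.

The module $\im\beta$ is cogenerated by $P_{n+2}\oplus H$, and $\Hom_H(T,H)=0$. Hence some indecomposable summand of $T$ has a nonzero map to $P_{n+2}$ that factors through $\im\beta$. By Proposition \ref{prop-Kronecker}, this summand is $P_m$ with $n\le m\le n+2$, and the map is injective. Therefore $\dim(\im\beta)_a\geq n$.

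Finally, $\im\beta$ is a quotient of $L_0/\im\alpha$, which is the quotient of $L$ by its submodule $(L_+,\im\alpha,L_-)$. So $M$ maps onto $S_a^n$, where $S_a$ is the one-dimensional simple $H$-module at $a$. It follows that $M$ needs at least $n$ generators.
\end{proof}

\section{Formulas in a glued algebra}\label{sec-formulas}
In this section we evaluate formulas in $R(X,Y)$ in terms of its two halves. For an element or a submodule $v$ of $R^m$, we write $v^+$, $v^-$ and $v^0$ for its images in $(R^+)^m$, $(R^-)^m$ and $H^m$.

\subsection{Submodules}
An element of $R$ is the same as a pair of elements of $R^+$ and $R^-$ with equal images in $H$. The analogous statement for ideals is false in a general fibre product, but it holds for ours.

\begin{lem}\label{lem-submodules}
The map $U\mapsto(U^+,U^-)$ is a bijection from the left submodules of $R^m$ to the pairs of left submodules of $(R^+)^m$ and $(R^-)^m$ with equal images in $H^m$. Moreover,
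\begin{equation}\label{eqn-membership}
x\in U\iff x^+\in U^+\ \text{ and }\ x^-\in U^-,
\end{equation}
\begin{equation}\label{eqn-additive}
\nu(U)=\nu(U^+)+\nu(U^-)-\nu(U^0).
\end{equation}
The same holds for right submodules.
\end{lem}

\begin{proof}
Suppose that $x^+=u^+$ and $x^-=w^-$ with $u,w\in U$. By \eqref{eqn-rows},
\[
x=(e_++e_0)u+e_-w\qquad\text{and}\qquad x=ue_++w(e_0+e_-).
\]
The first equation proves \eqref{eqn-membership} for left submodules, and the second proves it for right submodules. In particular the map is injective. It is surjective because the fibre product of two submodules with the same image maps onto each of them. Equation \eqref{eqn-additive} follows from the exact sequence $0\to U\to U^+\oplus U^-\to U^0\to0$.
\end{proof}

\subsection{Rectangles}
From now on $\Bbbk$ is a finite field with $q$ elements. Each variable then has only finitely many possible values in $H$.

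\begin{prop}\label{prop-composition}
For every formula $\varphi(\mathbf v)$ there is a finite set $S$ with the following property. One can attach a subset $a(X,\mathbf v^+)\subset S$ to each admissible $X$ and each tuple of values $\mathbf v^+$ in $R_X^+$, and a subset $b(Y,\mathbf v^-)\subset S$ to each admissible $Y$ and each tuple of values $\mathbf v^-$ in $R_Y^-$, so that
\[
\varphi(\mathbf v)\text{ holds in }R(X,Y)\iff a(X,\mathbf v^+)\cap b(Y,\mathbf v^-)\neq\emptyset.
\]
\end{prop}

\begin{proof}
We use induction on $\varphi$. It is enough to consider atomic formulas, disjunction, negation and existential quantification.

By \eqref{eqn-membership}, an atomic formula holds in $R$ if and only if it holds in both $R^+$ and $R^-$. Take $S$ to be a point. Let $a=S$ if the formula holds in $R^+$ and $a=\emptyset$ otherwise, and define $b$ in the same way.

For a disjunction, take disjoint unions of the data for the two formulas.

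For $\varphi=\neg\psi$, let $S$ be the power set of $S_\psi$. Put $a=\{a_\psi\}$, and let $b$ be the set of all subsets of $S_\psi$ that are disjoint from $b_\psi$.

For $\varphi=\exists w\,\psi$, let $\Omega$ be the finite set of values of $w$ in $H$. Put $S=S_\psi\times\Omega$ and
\[
a(X,\mathbf v^+)=\{(s,h)\mid s\in a_\psi(X,\mathbf v^+,w^+)\text{ for some value $w^+$ with image }h\},
\]
and define $b$ in the same way. These sets have the required property because the values of $w$ in $R$ correspond to the pairs $(w^+,w^-)$ with equal images. For submodule variables this is Lemma \ref{lem-submodules}.
\end{proof}

This already settles the case without numerical constraints, even for a very restricted class of algebras.

\begin{cor}\label{cor-sixteen}
No sentence characterizes the QF-1 algebras among the $\Bbbk$-algebras that have sixteen simple modules, all of dimension one.
\end{cor}

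\begin{proof}
Given a sentence, there are only finitely many possibilities for the set $a(P_m)$. Choose $m\ge2$ and $m'>m+2$ with $a(P_m)=a(P_{m'})$. The sentence has the same truth value in $R(P_m,P_{m+2})$ and $R(P_{m'},P_{m+2})$. By Corollary \ref{cor-QF1}, exactly one of these algebras is QF-1.
\end{proof}

To handle numerical constraints, let $\mc P_d$ be the set of monic squarefree polynomials of degree $d\geq1$. A \emph{rectangle} is a subset of $\mc P_d\times\mc P_d$ of the form $\mc A\times\mc B$.

\begin{cor}\label{cor-rectangles}
For every basic condition $\Sigma$ there is a constant $c$ such that, for all $d$, the set
\[
W_\Sigma:=\{(f,g)\in\mc P_d\times\mc P_d\mid R(f,g)\text{ satisfies }\Sigma\}
\]
is a union of at most $cd^{\,c}$ rectangles.
\end{cor}

\begin{proof}
Let $\Sigma$ be given by $\varphi(U_1,\dots,U_l)$ and $\Pi$, and let $m$ bound the ranks of the variables $U_i$. Take $S,a,b$ from Proposition \ref{prop-composition}. Consider all quadruples $(s,\mathbf h,\nu^+,\nu^-)$ in which $s\in S$, the tuple $\mathbf h$ is a value of $\mathbf U$ in $H$, the vectors $\nu^\pm\in\N^{2l}$ have entries at most $m(15d+20)$, and
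\[
\nu^++\nu^--\nu(\mathbf h)\in\Pi.
\]
There are $O(d^{4l})$ such quadruples.

For each of them, let $\mc A$ be the set of those $f$ for which $R^+_{X_f}$ has a tuple $\mathbf U^+$ with image $\mathbf h$, with $\nu(\mathbf U^+)=\nu^+$ and with $s\in a(X_f,\mathbf U^+)$. Define $\mc B$ in the same way from $\nu^-$ and $b$. By Lemma \ref{lem-submodules}, Proposition \ref{prop-composition} and \eqref{eqn-dimension}, the union of the rectangles $\mc A\times\mc B$ is $W_\Sigma$.
\end{proof}

\section{A negative answer to Thrall's problem}\label{sec-main}

\subsection{The main theorem}
We will find a large rectangle on which the given conditions are constant, and show that coprimality is not constant on it. The first step uses the following observation (cf.~\cite{IW}).

\begin{lem}\label{lem-dense}
Let $\mc A,\mc B$ be nonempty finite sets, and let $W\subset\mc A\times\mc B$ be a union of at most $K\geq1$ rectangles. There is a rectangle $\mc A'\times\mc B'\subset\mc A\times\mc B$, either contained in $W$ or disjoint from $W$, with
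\[
|\mc A'|\geq\frac{|\mc A|}{2K},\qquad|\mc B'|\geq\frac{|\mc B|}{2K}.
\]
\end{lem}

\begin{proof}
If one of the given rectangles satisfies both inequalities, take it. Otherwise each of them has a side that violates the corresponding inequality. Delete all such sides from $\mc A$ and $\mc B$. At least half of each set remains, and the remaining rectangle is disjoint from $W$.
\end{proof}

\begin{thm}\label{mainthm}
Let $\Bbbk$ be a finite field and let $\Sigma_1,\dots,\Sigma_r$ be ideal-theoretic conditions. There are two $\Bbbk$-algebras which satisfy exactly the same conditions $\Sigma_i$, such that one is QF-1 and the other is not. They can be chosen to have equal dimension, finite global dimension, and dominant dimension at least two.
\end{thm}

\begin{proof}
Replacing the $\Sigma_i$ by the basic conditions occurring in them, we may assume that they are all basic.

For large $n$ there are at least $q^n/(2n)$ monic irreducible polynomials of degree $n$. Choose disjoint sets $Z_1,\dots,Z_n$ of such polynomials, each of size $z=\lfloor q^n/(2n^2)\rfloor$. Put $d=n^2$ and
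\[
\mc P:=\{f_1f_2\cdots f_n\mid f_j\in Z_j\}\subset\mc P_d.
\]
We identify $\mc P$ with $Z_1\times\dots\times Z_n$. Two members $f,g$ of $\mc P$ are coprime if and only if $f_j\neq g_j$ for all $j$.

By Corollary \ref{cor-rectangles}, each $W_{\Sigma_i}$ is a union of at most $K$ rectangles, where $K\geq 1$ is bounded by a polynomial in $n$. Start with $\mc P\times\mc P$, and apply Lemma \ref{lem-dense} once for each $i$ to the part of $W_{\Sigma_i}$ in the current rectangle. We obtain a rectangle $\mc A\times\mc B\subset\mc P\times\mc P$ on which every $\Sigma_i$ has a constant truth value, and whose density satisfies
\[
\delta:=\frac{|\mc A|\,|\mc B|}{|\mc P|^2}\geq(2K)^{-2r}.
\]
Both $n/z$ and $4^{-n}$ decay exponentially. We may therefore fix $n$ so large that
\begin{equation}\label{eqn-density}
\delta>\max(n/z,\,4^{-n}).
\end{equation}

The pairs that are not coprime have density at most $n/z$ in $\mc P\times\mc P$. By \eqref{eqn-density}, the rectangle $\mc A\times\mc B$ contains a coprime pair $(f,g)$.

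Suppose that all pairs in $\mc A\times\mc B$ were coprime. Then for every $j$ the projections $\mc A_j,\mc B_j\subset Z_j$ of $\mc A$ and $\mc B$ would be disjoint. This would give
\[
\delta\le\prod_{j=1}^n\frac{|\mc A_j|\,|\mc B_j|}{z^2}\le4^{-n},
\]
contradicting \eqref{eqn-density}. So the rectangle also contains a pair $(f',g')$ that is not coprime.

The algebras $R(f,g)$ and $R(f',g')$ satisfy the same conditions $\Sigma_i$. By Corollary \ref{cor-QF1}, the first is QF-1 and the second is not. Both have dimension $30d+36$ and finite global dimension, and both have dominant dimension at least two by Lemma \ref{lem-Q}.
\end{proof}

\subsection{Future directions}
The results of Section \ref{sec-glued} hold over every field. The proof of Proposition \ref{prop-composition}, however, uses that $H$ is a finite set. Over an infinite field the two halves of a glued algebra share infinitely many scalars, and our argument does not apply.

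\begin{question}
Does Theorem \ref{mainthm} hold over a fixed algebraically closed field?
\end{question}

There is also an algorithmic form of Thrall's problem, which we leave open. Theorem \ref{thm-generators} shows that the size of a smallest unbalanced faithful module is not bounded in terms of the number of simple modules. It might still be bounded in terms of the dimension of the algebra.

\begin{question}
Is there a computable function $h$ such that every algebra of dimension $d$ which is not QF-1 has an unbalanced faithful module of dimension at most $h(d)$?
\end{question}

\end{document}
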